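\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Marked cubic surfaces as a Legendrian variety]
{On the moduli space of marked cubic surfaces as a Legendrian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cM$ be the moduli space of marked cubic surfaces, embedded in $\PP^9$ by
Coble's covariants. We show that $\cM$ is Legendrian for a contact structure
which is invariant under the Weyl group $W(E_6)$. Thus each tangent space of
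$\cM$ carries a cubic form, and we find that this form is an equation of the
cubic surface parametrized by the point. This recovers every smooth cubic
surface, over its field of definition, from its Coble point. We also identify
the $27$ lines in the tangent space, and we relate the Chow form of Coble's
variety to the degenerations of Verra's quartic threefolds.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\cM$ be the four dimensional moduli space of smooth complex cubic surfaces
with a marking of the $27$ lines. The Weyl group $W=W(E_6)$ acts on it by changing
the marking. Coble \cite{Coble} found forty covariants which define a
$W$-equivariant embedding of $\cM$ in $\PP^9$. This embedding was obtained from
automorphic forms by Allcock and Freitag \cite{AF}, and it was studied further in
\cite{vG} and \cite{CGL}.

We consider the problem of recovering a cubic surface from its point in $\PP^9$
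in a way which is compatible with $W$. Such a compatibility is needed over a
field which is not algebraically closed, because the Galois group acts through
$W$. The classical equations of Cayley--Salmon and of Cremona
(\cite[Section 9.4]{Dol}) depend on the choice of a trihedral pair or of a
double-six. Elsenhans and Jahnel \cite{EJ} pass instead through the invariants of
Clebsch and the pentahedral form, so their method applies to the surfaces which
have a proper pentahedron.

We give a solution for all smooth cubic surfaces. First we show that
$\cM\subset\PP^9$ is Legendrian, that is, its affine cone is Lagrangian for a
symplectic form $\omega$ on $\C^{10}$ (Theorem \ref{legendrian}). A Legendrian
variety has a natural cubic form on its tangent spaces (\cite{BG}, \cite{LM}): if
$\gamma(t)$ is a curve in the cone, its value on $\gamma'(0)$ is
$\omega(\gamma'(0),\gamma''(0))$. In our case it is a form in four variables, and
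the main result is that it defines the cubic surface which corresponds to the
point $\gamma(0)$ (Theorem \ref{main}). Equivalently, the surface is given by the
third order term in the Taylor series of the square root of the Igusa quartic.

To prove this we obtain $\cM$ from a toric Legendrian variety in $\PP^{11}$, by
taking a hyperplane section and projecting from a point. This general method of
producing Legendrian varieties is due to Buczy\'nski \cite{Bu}. The cubic form
then appears in Cremona's hexahedral shape, and we identify it by the classical
passage from a Cayley--Salmon equation to a hexahedral one.

Finally we apply the result to the threefolds which Verra \cite{Verra} used to
parametrize principally polarized abelian fivefolds. Our results are structure
theorems for a classical moduli space. They do not settle a named conjecture, and
in particular they do not decide whether the moduli space of abelian fivefolds is
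rational.

\section{Coble's covariants and a symplectic form}

\subsection{Outline}
We introduce six monomial coordinates on $\cM$, in which Coble's covariants
become linear combinations of twelve simple functions. These functions define a
map to a Lagrangian torus in $\C^{12}$. From this we deduce in Theorem
\ref{legendrian} that $\cM$ is Legendrian.

\subsection{Six points in the plane}\label{six}
We recall the facts that we need, see \cite{Coble}, \cite{DO}, \cite{vG} and
\cite{CGL}. A marked cubic surface is the blow up of $\PP^2$ in six ordered
points $p_1,\ldots,p_6$, no three on a line and not all on a conic. The space
$\cM$ of such sextuples, up to projective equivalence, is a fine moduli space
defined over $\Q$. The action of $W$ is generated by the permutations of the
points and by the Cremona transformation centered in $p_1,p_2,p_3$.

We lift the points to vectors in $\C^3$ and we write $(ijk)$ for the determinant
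of $p_i,p_j,p_k$. Let $D$ be the $6\times 6$ determinant which vanishes when the
points lie on a conic. Coble's covariants are, up to sign, the $10+30$ products
$$
(ijk)(lmn)\,D,\qquad (ikl)(jkl)(kmn)(lmn)(mij)(nij),
$$
where $\{i,j,k,l,m,n\}=\{1,\ldots,6\}$. They span a vector space of dimension
ten. The corresponding map $\cM\rightarrow\PP^9$ is an embedding, and it is
equivariant for an irreducible linear representation of $W$ which is defined
over $\Q$.

\subsection{Monomial coordinates}\label{mono}
We take $p_1,p_2,p_3$ to be the standard basis and $p_4,p_5,p_6$ to be the
columns of a matrix $m=(m_{ij})$. All its entries are non-zero. The six terms of
$\det m$ are, up to sign,
\begin{equation}\label{z}
\begin{array}{lll}
z_1=m_{11}m_{22}m_{33},& z_2=m_{12}m_{23}m_{31},& z_3=m_{13}m_{21}m_{32},\\[2pt]
z_4=m_{11}m_{23}m_{32},& z_5=m_{13}m_{22}m_{31},& z_6=m_{12}m_{21}m_{33}.
\end{array}
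\end{equation}
They satisfy the equation
$$
F(z)\,:=\,z_1z_2z_3-z_4z_5z_6\,=\,0 .
$$
The ratios $z_i/z_j$ generate the group of Laurent monomials in the $m_{ij}$
which are invariant under scaling of the rows and the columns. Hence
$m\mapsto(z_1:\ldots:z_6)$ identifies $\cM$ with an open subset of the four
dimensional torus defined in $\PP^5$ by $F=0$ and $z_1\cdots z_6\neq0$.

We call $\{1,2,3\}$ and $\{4,5,6\}$ the two blocks. On $\C^6$ we use the vector
$\one=(1,\ldots,1)$ and the bilinear form
$$
\la a,b\ra\,:=\,\sum_{i=1}^6\epsilon_ia_ib_i,\qquad
(\epsilon_1,\ldots,\epsilon_6)=(1,1,1,-1,-1,-1).
$$
Notice that $\la\one,\one\ra=0$. Let $z_i'$ be the product of the two other
coordinates in the block of $i$, so $z_1'=z_2z_3,\ldots,z_6'=z_4z_5$. With a
suitable choice of the sign of $D$ we have
$$
\Delta\,:=\,\det m\,=\,\la\one,z\ra,\qquad
D\,=\,\Big(\prod_{i,j} m_{ij}\Big)\det(m_{ij}^{-1})\,=\,\la\one,z'\ra .
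$$
Both $\Delta$ and $D$ are non-zero on $\cM$. For $i\leq 3<j$, the difference
$z_i-z_j$ is the product of an entry of $m$ and its cofactor, so it is non-zero
as well. We will often use the polynomial identity
\begin{equation}\label{shift}
F(z+t\one)\,=\,F(z)+tD+t^2\Delta .
\end{equation}

\subsection{The space $H$}
Consider the symplectic form
$$
\Omega\big((a,b),(\tilde a,\tilde b)\big)\,:=\,\la a,\tilde b\ra-\la\tilde a,b\ra
$$
on $\C^6\oplus\C^6$, and the vector $u:=(\one,\one)$. The hyperplane $u^\perp$ is
defined by $\la\one,a\ra=\la\one,b\ra$. The form $\Omega$ induces a symplectic
form $\omega$ on the ten dimensional space
$$
H\,:=\,u^\perp/\C u .
$$
To a point $z$ of $\cM$ we associate the vectors
\begin{equation}\label{ab}
a\,:=\,Dz,\qquad b\,:=\,\Delta z' .
\end{equation}
Since $\la\one,a\ra=\la\one,b\ra=D\Delta\neq0$, the pair $(a,b)$ lies in
$u^\perp$ and it is not a multiple of $u$. So we get a map
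$\phi:\cM\rightarrow\PP H$.

\begin{lemma}\label{coble}
The map $\phi$ is the embedding defined by Coble's covariants.
\end{lemma}

\begin{proof}
We first show that $\la\one,a\ra=\la\one,b\ra$ is the only linear relation among
the twelve functions $a_i,b_i$. A relation is a polynomial identity
$$
D\sum_i r_iz_i\,+\,\Delta\sum_i s_iz_i'\,=\,cF
$$
with constants $r_i,s_i,c$. The coefficient of $z_1^2z_2$ gives $r_1=-s_3$. In
the same way $r_i=-s_j$ whenever $i\neq j$ lie in the same block. Hence $r_i$ is
constant on each block and $s_i=-r_i$. The coefficient of $z_1z_2z_4$ gives
$r_4=s_3=-r_1$, and the claim follows.

Thus the linear forms on $H$ pull back to a space of dimension ten, which is
spanned by the differences of the twelve functions. Coble's covariants also span
a space of dimension ten. So it suffices to write all these differences as linear
combinations of covariants.

The products $(ijk)(lmn)$ other than $(123)(456)$ are, up to sign, the nine
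products of an entry of $m$ and its cofactor. So the $a_i-a_j$ with $i\leq3<j$
are covariants. Next we have
\begin{align*}
(134)(234)(356)(456)(512)(612)
&=\pm\, m_{21}m_{11}(m_{12}m_{23}-m_{13}m_{22})\,\Delta\, m_{32}m_{33}\\
&=\pm\,\Delta(z_4z_6-z_1z_3)\,=\,\pm(b_5-b_2).
\end{align*}
Permuting the rows and the columns of $m$, we obtain all $b_i-b_j$ with
$i\leq3<j$. Finally, in the product $(125)(425)(236)(536)(314)(614)$ three of the
factors are the entries $m_{32},m_{13},m_{21}$, and the other three are the
cofactors of $m_{23},m_{31},m_{12}$. Up to sign this product is therefore
$$
\frac{z_3}{z_2}(z_2-z_4)(z_2-z_5)(z_2-z_6)\,=\,z_3(\Delta z_2-D)\,=\,b_1-a_3,
$$
where we used (\ref{shift}) with $t=-z_2$. The differences we found span all the
others.
\end{proof}

\subsection{A Lagrangian torus}\label{torus}
The pair (\ref{ab}) lies in the six dimensional torus
$$
\Lambda\,:=\,\{(a,b)\in(\C^*)^{12}:\ a_1b_1=\ldots=a_6b_6,\quad
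a_1a_2a_3=a_4a_5a_6\}.
$$
We write $\kappa$ for the common value of the $a_ib_i$. The tangent space to
$\Lambda$ in a point $n=(a,b)$ consists of the vectors
$$
v(\alpha,s)\,:=\,\big((\alpha_ia_i)_i,\ ((s-\alpha_i)b_i)_i\big),\qquad
\alpha\in\C^6,\quad \la\one,\alpha\ra=0,\quad s\in\C .
$$
In particular $n=v(\one,2)$.

\begin{lemma}\label{tangent}
The affine cone over $\phi(\cM)$ is Lagrangian for $\omega$. For $z\in\cM$ and
$a,b$ as in (\ref{ab}), the map $\alpha\mapsto v(\alpha,0)$ gives an
identification
\begin{equation}\label{T}
T_z\cM\,=\,\{\alpha\in\C^6:\ \la\one,\alpha\ra=\la a+b,\alpha\ra=0\}.
\end{equation}
The differential of $\log(z_i/z_j)$ is the linear form $\alpha_i-\alpha_j$.
\end{lemma}

\begin{proof}
The torus $\Lambda$ is Lagrangian, because
$$
\Omega\big(v(\alpha,s),v(\tilde\alpha,\tilde s)\big)\,=\,
\kappa\big(\tilde s\la\one,\alpha\ra-s\la\one,\tilde\alpha\ra\big)\,=\,0 .
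$$
In the point $n$ given by (\ref{ab}) we also have
\begin{equation}\label{vu}
\Omega\big(v(\alpha,s),u\big)\,=\,\la a+b,\alpha\ra-sD\Delta .
\end{equation}
As $D\Delta\neq0$, the space $T_n\Lambda$ is not contained in $u^\perp$. Thus
$\Lambda$ meets $u^\perp$ transversally in $n$. Moreover $u\notin T_n\Lambda$,
since $T_n\Lambda$ is isotropic.

A point of $\Lambda$ close to $n$ has the form $(c\tilde z,c'\tilde z')$ with
$\tilde z\in\cM$ and $c,c'\in\C^*$. It lies in $u^\perp$ exactly when
$c\Delta(\tilde z)=c'D(\tilde z)$, that is, when it is a multiple of the pair
associated to $\tilde z$. Hence the five dimensional isotropic space
$T_n\Lambda\cap u^\perp$ maps isomorphically onto the tangent space of the cone
over $\phi(\cM)$. So this cone is Lagrangian.

The space $T_z\cM$ is the quotient of $T_n\Lambda\cap u^\perp$ by the line
spanned by $v(\one,2)$. Each class has a unique representative with $s=0$, and
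then (\ref{vu}) gives (\ref{T}). The last statement follows from
$z_i/z_j=a_i/a_j$.
\end{proof}

\subsection{The Igusa quartic}\label{igusa}
The coordinates $z_i$ hide the permutations which mix $p_1,p_2,p_3$ with
$p_4,p_5,p_6$. To see these we use a second description of $H$. Let
$V:=\C^6/\C\one$ and let $x\in V$ be the class of $z$. We identify $V^*$ with
$\one^\perp$ by means of $\la\ ,\ \ra$. The linear forms in $x$ are the linear
combinations of the products $(ijk)(lmn)$, so the permutations of the six points
act linearly on $V$.

By (\ref{shift}), the polynomial
$$
I\,:=\,D^2-4\Delta F
$$
is the discriminant of $F(z+t\one)$ with respect to $t$. Hence it only depends on
$x$, and the map $\cM\rightarrow\PP V$ is dominant. On $\cM$ we have $D^2=I(x)$.
This is Coble's equation, and $I=0$ is the Igusa quartic (\cite{DO}).

Let $B$ be the endomorphism of $\C^6$ which replaces each coordinate by the sum
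of the two others in its block. It is invertible, it is self-adjoint for
$\la\ ,\ \ra$, and $B\one=2\cdot\one$. Therefore
$$
H\,\longrightarrow\,V\oplus V^*,\qquad
(a,b)\,\longmapsto\,(y,\xi):=(a\bmod\one,\ Ba-2b)
$$
is a well-defined isomorphism. Under it the standard symplectic form
$\la y,\tilde\xi\ra-\la\tilde y,\xi\ra$ corresponds to $-2\omega$. The
differentials of the polynomials $D$ and $F$ in $z$ are $\la Bz,\cdot\,\ra$ and
$\la z',\cdot\,\ra$. So in a point with $F=0$ we have
$\frac12dI=D\,Bz-2\Delta z'$, and we find
\begin{equation}\label{grad}
\phi(z)\,=\,\big(\,Dx\,:\,\tfrac12\,dI_x\,\big)\ \in\ \PP(V\oplus V^*).
\end{equation}

\begin{theorem}\label{legendrian}
The image of Coble's embedding $\phi:\cM\rightarrow\PP H$ is Legendrian for
$\omega$. The group $W$ acts on $\omega$ by the sign character, and this property
determines $\omega$ up to a scalar.
\end{theorem}

\begin{proof}
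The first statement follows from Lemmas \ref{coble} and \ref{tangent}.

A permutation $g$ of the six points maps $D$ to $\pm D$. Since $I=D^2$ on $\cM$,
the linear action of $g$ on $V$ preserves $I$. By (\ref{grad}), $g$ acts on
$\PP H$ as $(y,\xi)\mapsto(\pm gy,{}^tg^{-1}\xi)$. This linear map multiplies
$\omega$ by $\pm1$.

The Cremona transformation replaces each $m_{ij}$ by its inverse, so it maps the
point $z$ to the point $z'$. With $\pi:=z_1z_2z_3=z_4z_5z_6$ we have
$(z')'=\pi z$, $\Delta(z')=D$ and $D(z')=\pi\Delta$. Hence the pair associated to
$z'$ is $\pi\cdot(b,a)$. The map $(a,b)\mapsto(b,a)$ multiplies $\omega$ by $-1$.

So $W$ preserves the line $\C\omega$ and acts on it by a character. The Cremona
transformation has order two, thus it acts on $H$ as $(a,b)\mapsto\pm(b,a)$, and
the character is not trivial. The only non-trivial character of $W$ is the sign.
The uniqueness of $\omega$ follows from Schur's lemma.
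\end{proof}

\section{The cubic form}

\subsection{Outline}
We compute the cubic form of the Legendrian variety $\cM$ on the torus $\Lambda$.
Next we write down the anticanonical model of the blow up of the six points in
the coordinates $z_i$. A linear change of variables then identifies the two
surfaces.

\subsection{The cubic form of a Lagrangian}
Let $\gamma(t)$ be a curve in a Lagrangian submanifold of a symplectic vector
space $(H,\omega)$. If another such curve has the same position and velocity for
$t=0$, then the two accelerations differ by a tangent vector. Hence
$\omega(\gamma'(0),\gamma''(0))$ only depends on the tangent vector $\gamma'(0)$.
We denote this function of $\gamma'(0)$ by $C$.

\begin{lemma}\label{cubic}
For the cone over $\phi(\cM)$, the function $C$ descends to a cubic form on
$T_z\cM$. In the coordinates (\ref{T}) it is
$$
C_z(\alpha)\,=\,2\kappa\,(\alpha_1^3+\alpha_2^3+\alpha_3^3
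-\alpha_4^3-\alpha_5^3-\alpha_6^3).
$$
\end{lemma}

\begin{proof}
A curve in the cone lifts to $\Lambda\cap u^\perp$, and $\omega$ is induced by
$\Omega$. As $\Lambda$ is Lagrangian, we may then replace the lifted curve by any
curve in $\Lambda$ with the same velocity. We write this velocity as
$v(\alpha+r\one,2r)=v(\alpha,0)+rn$ and we take
$$
\gamma(t)\,=\,\big((e^{(r+\alpha_i)t}a_i)_i,\ (e^{(r-\alpha_i)t}b_i)_i\big).
$$
Using $\la\one,\alpha\ra=0$ we get
$$
\Omega(\gamma'(0),\gamma''(0))\,=\,
\kappa\sum_i\epsilon_i(r^2-\alpha_i^2)(-2\alpha_i)\,=\,
2\kappa\sum_i\epsilon_i\alpha_i^3 ,
$$
which does not depend on $r$.
\end{proof}

\subsection{The anticanonical model}
Let $S_z$ be the blow up of $\PP^2$ in the six points defined by $z\in\cM$. Let
$X=(X_1,X_2,X_3)$ be the coordinates on $\PP^2$ and let $\ell_{ij}$ be the $i$-th
coordinate of the vector product $X\times p_{3+j}$. So $\ell_{ij}=0$ is the line
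through $p_i$ and $p_{3+j}$, and these nine lines are distinct. We define cubic
forms $Z_1,\ldots,Z_6$ in $X$ by replacing $m_{ij}$ with $\ell_{ij}$ in (\ref{z}).
Each of them vanishes in all six points. The following is a Cayley--Salmon
equation of $S_z$.

\begin{lemma}\label{model}
The forms $Z_i$ map $S_z$ isomorphically onto the surface in $\PP^5$ defined by
$$
\la\one,Z\ra\,=\,\la z,Z\ra\,=\,0,\qquad Z_1Z_2Z_3\,=\,Z_4Z_5Z_6 .
$$
\end{lemma}

\begin{proof}
Both sides of the cubic equation are the product of the nine $\ell_{ij}$. The
vector $X\times p_{3+j}$ is orthogonal to $X$ and to $p_{3+j}$, so for each $j$
we have $\sum_iX_i\ell_{ij}=\sum_im_{ij}\ell_{ij}=0$. Hence
$$
\la\one,Z\ra\,=\,\det(\ell_{ij})\,=\,0,\qquad
\la z,Z\ra\,=\,\det(m_{ij}\ell_{ij})\,=\,0 .
$$
These two linear equations are independent, as $\la\one,z\ra\neq0$ and
$\la\one,\one\ra=0$.

We view the $Z_i$ as linear forms on the $\PP^3$ which contains the
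anticanonically embedded $S_z$. No two of them are proportional. By unique
factorization,$Z_1Z_2Z_3-Z_4Z_5Z_6$ is then a non-zero cubic form on $\PP^3$, so it is an
equation of $S_z$. A smooth cubic surface is not a cone. Therefore the $Z_i$ span
all linear forms on $\PP^3$, and the lemma follows.
\end{proof}

\begin{theorem}\label{main}
For every $z\in\cM$, the surface $C_z=0$ in $\PP(T_z\cM)$ is isomorphic to $S_z$.
More precisely, there is a unique isomorphism over $\cM$ between the universal
cubic surface and the hypersurface $C=0$ in the projectivized tangent bundle of
$\cM$. It is defined over $\Q$ and it is $W$-equivariant.
\end{theorem}

\begin{proof}
Put $\lambda:=\Delta z-D\one$. Taking $t=-z_i$ in (\ref{shift}), we see that
$z_i\lambda_i$ is, up to sign, the product of the three differences $z_i-z_j$
with $j$ in the other block. Thus all $\lambda_i$ are non-zero. Taking
$t=-D/\Delta$ in (\ref{shift}), we get $F(\lambda)=0$, so we can put
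$$
\mu\,:=\,\lambda_1\lambda_2\lambda_3\,=\,\lambda_4\lambda_5\lambda_6\,\neq\,0 .
$$
We define an invertible linear change of variables on $\C^6$ by
\begin{equation}\label{change}
(B\alpha)_i\,=\,\lambda_iZ_i,\qquad i=1,\ldots,6 .
\end{equation}

We first compare the linear equations. With $\lambda'_i=\mu/\lambda_i$ we have
\begin{equation}\label{lin}
\la\lambda,Z\ra\,=\,\la\one,B\alpha\ra\,=\,2\la\one,\alpha\ra,\qquad
\mu\la\one,Z\ra\,=\,\la\lambda',B\alpha\ra\,=\,\la B\lambda',\alpha\ra .
\end{equation}
Expanding $\lambda_1'=\lambda_2\lambda_3$ and the other five products gives
$$
\lambda'\,=\,\Delta(b-Ba)+D^2\one .
$$
The endomorphism $J:=B+{\rm id}$ replaces each coordinate by the sum over its
block. It satisfies $J^2=3J$, hence $B^2=J+{\rm id}$ and
$$
B(b-Ba)\,=\,J(b-a)-(a+b).
$$
The two block sums of $b-a$ are equal, because $\la\one,b-a\ra=0$. So $J(b-a)$ is
a multiple of $\one$, and
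$$
B\lambda'\,\equiv\,-\Delta(a+b)\pmod{\C\one}.
$$
The vectors $\one,\lambda$ span the same plane as $\one,z$. It now follows from
(\ref{lin}) that (\ref{change}) identifies the subspace
$\la\one,Z\ra=\la z,Z\ra=0$ with the subspace (\ref{T}).

Next we compare the cubic equations. We apply the identity
$$
(\alpha_1+\alpha_2+\alpha_3)^3-(\alpha_1^3+\alpha_2^3+\alpha_3^3)\,=\,
3(\alpha_2+\alpha_3)(\alpha_1+\alpha_3)(\alpha_1+\alpha_2)
$$
to both blocks. On (\ref{T}) the two block sums of $\alpha$ are equal, so Lemma
\ref{cubic} gives
$$
C_z(\alpha)\,=\,-6\kappa\,F(B\alpha)\,=\,-6\kappa\mu\,(Z_1Z_2Z_3-Z_4Z_5Z_6).
$$
By Lemma \ref{model}, the surface $C_z=0$ is isomorphic to $S_z$.

We can normalize $m$ so that all entries in its first row and its first column
are equal to $1$. Then the coefficients of the $Z_i$, of (\ref{change}) and of
its inverse are regular functions on $\cM$ defined over $\Q$. So we have an
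isomorphism of families over $\cM$, defined over $\Q$. It is unique because the
general cubic surface has no non-trivial automorphisms. By Theorem
\ref{legendrian}, the group $W$ preserves the hypersurface $C=0$. It also acts on
the universal cubic surface, and the equivariance follows from the uniqueness.
\end{proof}

\begin{remark}
With $t_i=\epsilon_i\alpha_i$, the equations (\ref{T}) and $C_z=0$ become
$$
\sum t_i\,=\,\sum(a_i+b_i)t_i\,=\,\sum t_i^3\,=\,0 .
$$
These are hexahedral equations in the sense of Cremona. Such equations are
classical (\cite[Section 9.4]{Dol}). What Theorem \ref{main} adds is that they
express, in particular coordinates, a cubic form which is determined by the
embedding $\phi$.
\end{remark}

\section{Applications}

\subsection{Outline}
We describe the lines and the tritangent planes of $S_z$ as subspaces of
$T_z\cM$, and we show that the cubic form recovers a surface over its field of
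definition. In the last subsection we consider Verra's threefolds.

\subsection{Lines and tritangent planes}
The function $z_1/z_4=m_{22}m_{33}/(m_{23}m_{32})$ is a cross ratio of the four
lines joining $p_1$ to $p_2,p_3,p_5,p_6$. Let $f$ be the map from $\cM$ to the
moduli space of five ordered points in $\PP^2$ which forgets $p_4$. It is the
restriction of a surjective homomorphism from a four dimensional to a two
dimensional torus, so it is smooth with two dimensional fibers.

\begin{prop}\label{lines}
The $27$ lines on $S_z\subset\PP(T_z\cM)$ are the kernels of the differentials
of the maps $f\circ w$, with $w\in W$. The $45$ tritangent planes are the kernels
of the differentials of the functions $(z_1/z_4)\circ w$.
\end{prop}

\begin{proof}
The functions $z_1/z_4$, $z_2/z_5$ and $z_3/z_6$ do not involve the first column
of $m$, so they factor through $f$. By Lemma \ref{tangent} we have
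$\alpha_i=\alpha_{i+3}$ for $i=1,2,3$ on the kernel of $df$. By Lemma
\ref{cubic}, the form $C_z$ vanishes on this kernel, which thus defines a line on
$S_z$.

The function $z_1/z_4$ is a non-trivial character of the torus, so its
differential does not vanish. On the kernel we have $\alpha_1=\alpha_4$ and
$\alpha_2+\alpha_3=\alpha_5+\alpha_6$, hence
$$
C_z(\alpha)\,=\,-6\kappa\,(\alpha_2+\alpha_3)(\alpha_5-\alpha_2)(\alpha_5-\alpha_3).
$$
So this plane meets $S_z$ in three lines.

As $\cM$ is connected, the labels of this line and of this plane, with respect to
the marking, do not depend on $z$. The group $W$ is transitive on the $27$ lines
and on the $45$ tritangent planes. The proposition now follows from the
equivariance in Theorem \ref{main}.
\end{proof}

\subsection{Other ground fields}
Let $k\subset\C$ be a field and let $S$ be a smooth cubic surface over $k$. After
choosing a marking over $\bar k$, the Galois action on the lines gives a
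homomorphism $\rho:{\rm Gal}(\bar k/k)\rightarrow W$. Twisting by $\rho$ we get a
$k$-vector space $H_\rho$ and a $k$-variety $\cM_\rho\subset\PP H_\rho$. The
marked surface defines a point $z\in\cM_\rho(k)$, and $S$ is the fiber over $z$
of the twisted universal family (cf.\ \cite{EJ}). By Theorem \ref{legendrian} the
line spanned by $\omega$ is stable under the twisted Galois action. Hence it is
spanned by a symplectic form $\omega_\rho$ on $H_\rho$ which is defined over $k$.

\begin{corollary}\label{descent}
The surface $S$ is isomorphic over $k$ to the surface in $\PP(T_z\cM_\rho)$
defined by the cubic form
$\gamma'(0)\mapsto\omega_\rho(\gamma'(0),\gamma''(0))$, where $\gamma$ is a
formal curve in the cone over $\cM_\rho$ with $\gamma(0)$ a fixed $k$-rational
lift of $z$.
\end{corollary}

\begin{proof}
The isomorphism in Theorem \ref{main} is defined over $\Q$ and it is
$W$-equivariant. We twist it by $\rho$ and we take the fibers over $z$.
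\end{proof}

Notice that no assumption on the automorphisms or on the pentahedron of $S$ is
needed here.

\subsection{Verra's threefolds}
For a quadratic form $Q$ on $V$, let $X_Q$ be the threefold defined by $D=Q(x)$
in the fourfold $D^2=I(x)$ in $\PP(1,1,1,1,1,2)$. It is isomorphic to the quartic
$I=Q^2$ in $\PP V$. Verra \cite{Verra} showed that for general $Q$ this quartic
has $30$ nodes, and that the intermediate Jacobian of its desingularization is a
general principally polarized abelian fivefold. We do not need these facts in the
proof below.

The fourfold contains $\cM$ as an open subset (\cite{DO}). Using Section
\ref{igusa}, we associate to $Q$ the Lagrangian subspace
$$
L_Q\,:=\,\{(y,dQ_y):\ y\in V\}\ \subset\ V\oplus V^*\,=\,H .
$$
These subspaces form a dense open subset of the Lagrangian Grassmannian $LG(H)$,
which has dimension $15$. Let $N\subset\PP H$ be the closure of $\phi(\cM)$.

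\begin{prop}\label{verra}
Let $z\in\cM$.
\begin{enumerate}
\item The threefold $X_Q$ is singular in $z$ if and only if $\phi(z)\in\PP L_Q$.
\item There is a unique $Q$ such that $X_Q$ has multiplicity at least three in
$z$. Then $\PP L_Q$ is the embedded tangent space to $N$ in $\phi(z)$, and the
projectivized tangent cone of $X_Q$ in $z$ is the cubic surface $S_z$.
\item The zero locus in $LG(H)$ of the Chow form of $N$ is an irreducible
hypersurface. It is the closure of the set of those $L_Q$ for which $X_Q$ has a
singular point in $\cM$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x\in V$ be the class of $z$. As $D\neq0$, near $x$ we can write $D$ as a
branch $\Phi$ of $\sqrt{I}$, which is homogeneous of degree two. Then $X_Q$ has
the local equation $\Phi-Q=0$. Since $\frac12dI=\Phi\,d\Phi$, formula
(\ref{grad}) shows that the cone over $\phi(\cM)$ is locally the graph of
$d\Phi$.

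Thus $\phi(z)\in\PP L_Q$ if and only if $d(\Phi-Q)$ vanishes in $x$. By Euler's
relation $\Phi-Q$ then vanishes in $x$ as well. This proves (1).

If the multiplicity is at least three, then $Q$ has the same Hessian as $\Phi$ in
$x$. This determines $Q$, and $L_Q$ is the tangent space to the graph of $d\Phi$.
Conversely, for this $Q$, Euler's relation shows that $\Phi-Q$ vanishes to order
at least three in $x$. Its cubic term is $\frac16d^3\Phi_x(v,v,v)$. For the curve
$\gamma(t)=(x+tv,\,d\Phi_{x+tv})$ we have
$$
-2\,\omega(\gamma'(0),\gamma''(0))\,=\,d^3\Phi_x(v,v,v).
$$
So the cubic term is a non-zero multiple of $C_z$, and (2) follows from Theorem
\ref{main}.

The Lagrangian subspaces which contain a given non-zero vector form an
irreducible variety of dimension $10$. Hence the pairs $(n,L)$ with
$n\in N\cap\PP L$ form an irreducible projective variety of dimension $14$. Its
image in $LG(H)$ is the zero locus of the Chow form. This locus is therefore
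irreducible, non-empty and different from $LG(H)$, so it is a hypersurface. The
pairs of the form $(\phi(z),L_Q)$ are an open subset, which is non-empty by (2).
Now (3) follows from (1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} D.~Allcock and E.~Freitag,
\emph{Cubic surfaces and Borcherds products},
Comment. Math. Helv. 77 (2002), 270--296.

\bibitem{BG} R.~Bryant and P.~Griffiths,
\emph{Some observations on the infinitesimal period relations for regular
threefolds with trivial canonical bundle},
in: Arithmetic and Geometry II, Progr. Math. 36, Birkh\"auser, 1983, 77--102.

\bibitem{Bu} J.~Buczy\'nski,
\emph{Hyperplane sections of Legendrian subvarieties},
Math. Res. Lett. 15 (2008), 623--629.

\bibitem{Coble} A.~B.~Coble,
\emph{Point sets and allied Cremona groups III},
Trans. Amer. Math. Soc. 18 (1917), 331--372.

\bibitem{CGL} E.~Colombo, B.~van Geemen and E.~Looijenga,
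\emph{Del Pezzo moduli via root systems},
in: Algebra, Arithmetic, and Geometry I, Progr. Math. 269, Birkh\"auser, 2009,
291--337.

\bibitem{Dol} I.~Dolgachev,
\emph{Classical Algebraic Geometry: A Modern View},
Cambridge University Press, 2012.

\bibitem{DO} I.~Dolgachev and D.~Ortland,
\emph{Point sets in projective spaces and theta functions},
Ast\'erisque 165 (1988).

\bibitem{EJ} A.-S.~Elsenhans and J.~Jahnel,
\emph{Moduli spaces and the inverse Galois problem for cubic surfaces},
Trans. Amer. Math. Soc. 367 (2015), 7837--7861.

\bibitem{vG} B.~van Geemen,
\emph{A linear system on Naruki's moduli space of marked cubic surfaces},
Internat. J. Math. 13 (2002), 183--208.

\bibitem{LM} J.~M.~Landsberg and L.~Manivel,
\emph{Legendrian varieties},
Asian J. Math. 11 (2007), 341--359.

\bibitem{Verra} A.~Verra,
\emph{The Igusa quartic and the Prym map, with some rational moduli},
arXiv:2003.09992.

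\end{thebibliography}

\end{document}
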